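\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{question}{Question}
\newtheorem*{convention}{Convention}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nint}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fpa}[1]{\left\lVert #1\right\rVert_{\R/\Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title{Generalised polynomials and typical geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

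\begin{abstract}
Byszewski and Konieczny asked for which real $\lambda>1$ the integers nearest to the powers of $\lambda$ form the zero set of a generalised polynomial. We prove that such $\lambda$ form a set of Lebesgue measure zero.

More generally, let $(t_n)$ be any sequence with gaps at least $t_n^{1-o(1)}$. We show that for almost every $\tau$, every generalised polynomial set with $O(N^{1-c})$ elements up to $N$ contains only boundedly many of the integers nearest to $t_n^\tau$ in each interval $[N,N^2]$. This determines exactly which sets of such integers are generalised polynomial. We also show that the bound fails for the powers of every real algebraic number $\lambda>1$.
\end{abstract}

\maketitle

\section*{Introduction}

A generalised polynomial is a function built from real polynomials by addition, multiplication and taking integer parts. Zero sets of such functions are called \emph{generalised polynomial sets}. Bergelson and Leibman \cite{BL} described these sets in terms of orbits on nilmanifolds, which gives good control of them up to sets of density zero. It is much harder to decide whether a given set of density zero is generalised polynomial.

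Byszewski and Konieczny \cite{BK16} met this problem when they conjectured that automatic generalised polynomials are ultimately periodic. They reduced the conjecture to showing that the powers of an integer do not form a generalised polynomial set. On the other hand, they observed that the Fibonacci numbers do form one. This led them to ask \cite[Question 2]{BK16} for which real $\lambda>1$ the set
\[
E_\lambda=\{\nint{\lambda^n}\mid n\in\N\}
\]
is generalised polynomial, where $\nint x=\lfloor x+1/2\rfloor$.

The known results concern special algebraic numbers. Positive results are available for Pisot units in fields of unit rank one \cite{BK18,AK} and for Salem numbers \cite{BK23}. Konieczny \cite{Kon} gave a negative answer for integers $\lambda\ge2$, and thereby proved the conjecture. His argument relies on the fact that $E_\lambda$ is then a multiplicative semigroup. Our first result answers the question for almost all $\lambda$.

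\begin{alphatheorem}\label{thm:A}
For almost every $\lambda>1$, the set $E_\lambda$ is not generalised polynomial.
\end{alphatheorem}

This is a special case of a much stronger statement. Call an increasing sequence of reals $t_n\ge1$ \emph{well spaced} if $t_n\to\infty$ and, for each $\varepsilon>0$, we have $t_{n+1}-t_n\ge t_n^{1-\varepsilon}$ for all large $n$. Examples are $e^n$, $n!$, $e^{\sqrt n}$ and $n^{\log n}$. Call a set $E\subset\N$ \emph{thin} if $|E\cap[1,N]|=O(N^{1-c})$ for some $c>0$.

\begin{alphatheorem}\label{thm:B}
Let $(t_n)$ be well spaced. Then almost every $\tau>0$ has the following property. For every thin generalised polynomial set $E\subset\N$ and all $\xi,R>0$,
\[
\sup_{N\ge1}\big|\{n\mid N\le t_n\le N^2,\ \dist(\xi t_n^\tau,E)\le R\}\big|<\infty .
\]
\end{alphatheorem}

The difficulty lies in the order of the quantifiers. For fixed $E$ and $\xi$ the conclusion follows from the Borel--Cantelli lemma. Here, however, $E$ is chosen after $\tau$, and the formula defining it may have any number of real coefficients, each able to store all the digits of $\tau$. This freedom has real consequences: by \cite[Theorem C]{BK18}, \emph{every} sequence of sufficiently fast doubly exponential growth is a generalised polynomial set. So the bound in Theorem \ref{thm:B} is best possible, and we obtain a complete classification.

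\begin{alphatheorem}\label{thm:C}
Let $(t_n)$ be well spaced. Then almost every $\tau>0$ has the following property. Let $\xi>0$, and let $E\subset\N$ be any set whose elements lie within a bounded distance of $\{\xi t_n^\tau\mid n\in\N\}$. Then $E$ is generalised polynomial if and only if
\[
\sup_{N\ge1}|E\cap[N,N^2]|<\infty.
\]
\end{alphatheorem}

For instance, for almost all $\tau$ none of the sequences $\lfloor (n!)^\tau\rfloor$, $\lfloor e^{\tau\sqrt n}\rfloor$, $\lfloor e^{\tau n^{100}}\rfloor$ enumerates a generalised polynomial set.

The exceptional set in Theorem \ref{thm:B} is larger than the Pisot and Salem examples suggest. For integer $\lambda$, the next result answers \cite[Question 1.5]{Kon} in the affirmative.

\begin{alphatheorem}\label{thm:D}
For every real algebraic $\lambda>1$, the set $E_\lambda$ is contained in a thin generalised polynomial set.
\end{alphatheorem}

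We do not determine all $\lambda$ for which $E_\lambda$ is generalised polynomial, and our method does not apply to a prescribed number such as $e$. See Section \ref{sec:end}.

The proof of Theorem \ref{thm:B} goes as follows. Each element of a thin generalised polynomial set gives a point on a nilmanifold lying very close to an algebraic hypersurface. Our main task is to convert many such \emph{nonlinear} relations into \emph{linear} relations modulo $1$, while losing only a small power of $N$ in the measure of the set of parameters $\tau$. We do this with an auxiliary polynomial on a high power of the nilpotent group. We then rule out the linear relations by means of the non-divergence theorem of Kleinbock and Margulis \cite{KM}. The use of a high Cartesian power is inspired by Roth's theorem and by the work of Faltings and W\"ustholz \cite{FW}, and the subdivision of the parameter space by the method of Bombieri and Pila \cite{BP}. Our factorisation of orbits follows that of Green and Tao \cite{GT}.

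\section{Definitions}

\subsection*{Notations and generalities}

We write $\fpa x=|x-\nint x|$, and $\mes$ for outer Lebesgue measure. Vectors and multivectors carry the Euclidean norm $|\cdot|$, and $\norm P$ is the Euclidean norm of the coefficient vector of a polynomial $P$. A subset of $\N$ is generalised polynomial if it is the set of positive zeros of a generalised polynomial. Finite sets are generalised polynomial, and so are finite unions of generalised polynomial sets.

\begin{lemma}\label{lem:cells}
Let $L_1,\dots,L_n\colon\R^m\to\R^u$ be linear maps and let $0<\varepsilon<1$. Then $\R^m$ can be split into $O_{m,u}((n/\varepsilon)^m)$ parts so that, on each part and for each $i$, either $L_i$ is identically zero, or $L_i$ has no zeros and $L_i(p)/|L_i(p)|$ varies by at most $\varepsilon$.
\end{lemma}

\begin{proof}
Let $M=\lceil C/\varepsilon\rceil$, with $C$ large in terms of $u$. The signs of the numbers $y_j-(s/M)y_{j'}$, for $1\le j,j'\le u$ and integers $|s|\le M$, determine whether $y\in\R^u$ is zero. If it is not, they determine $y/|y|$ to within $\varepsilon$. Substituting $y=L_i(p)$ gives $O_u(nM)$ linear forms on $\R^m$, and these have $O_{m,u}((nM)^m)$ sign patterns.
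\end{proof}

\subsection*{Generalised polynomials and nilmanifolds}

All nilpotent Lie groups are connected and simply connected. We identify them with Euclidean spaces by exponential coordinates, chosen so that the lattice under consideration has integer coordinates. We need the following form of the Bergelson--Leibman representation \cite{BL}, and include a proof.

\begin{proposition}\label{prop:BL}
Let $E\subset\Z$ be the zero set of a generalised polynomial. There exist a nilpotent Lie group $G$, a lattice $\Gamma<G$, a homomorphism $\pi\colon G\to\R$ with $\pi(\Gamma)=\Z$, a vector $v$ in the Lie algebra with $\pi(\exp v)=1$, and a semialgebraic set $\Sigma\subset G$, such that $E=\pi(\Gamma\cap\Sigma)$ and $\exp(-\pi(\gamma)v)\gamma$ is bounded for $\gamma\in\Gamma\cap\Sigma$.
\end{proposition}

\begin{proof}
Call $(G,\Gamma,\pi,v,\Sigma)$ a \emph{model} if it has the stated properties for $E=\Z$ and $\pi$ is injective on $\Gamma\cap\Sigma$. Denote the inverse map by $n\mapsto\gamma(n)$. There is an obvious model with $G=\R$. Given a model and a real polynomial $P$ on $G$, we construct a model lying over it in which $\lfloor P(\gamma(n))\rfloor$ is a polynomial function of the new lattice point. By induction, every generalised polynomial is then a polynomial function of $\gamma(n)$ in some model, and we intersect $\Sigma$ with the zero set of that polynomial.

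Choose a finite-dimensional translation-invariant space $W$ of polynomials on $G$ which is defined over $\Q$ and contains $1$ and $P$. Its elements that are integral on $\Gamma$ form a lattice $W_\Z$. Choose a basis of $W_\Z$ for which the first coordinate is evaluation at the identity. The action $(g\cdot w)(x)=w(g^{-1}x)$ is unipotent, so $G'=G\ltimes W$ is nilpotent, with lattice $\Gamma\ltimes W_\Z$. Define $v'$ by $\exp(sv')=P\exp(sv)P^{-1}$, the product being taken in $G'$, and put
\[
\Sigma'=\{gw\mid g\in\Sigma,\ g^{-1}\cdot P-w\in[0,1)^{\dim W}\}.
\]
We have $\exp(-nv')\gamma w=P\,(\exp(-nv)\gamma)\,(w-\gamma^{-1}\cdot P)$, so this is a model. The lattice point over $\gamma(n)$ is $\gamma(n)w$, where $w$ has first coordinate $\lfloor P(\gamma(n))\rfloor$.
\end{proof}

For the terminology in the next statement, see \cite{GT}.

\begin{theorem}[Green--Tao, {\cite[Theorem 2.9]{GT}}]\label{thm:GT}
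Let $0<\delta<1/2$ and $L\in\N$. Let $H/\Lambda$ be a filtered nilmanifold with an adapted $1/\delta$-rational Mal'cev basis, and let $\varphi\colon\Z\to H$ be an adapted polynomial sequence. Then one of the following holds.
\begin{enumerate}
\item For every Lipschitz function $F$ on $H/\Lambda$, the average of $F(\varphi(j)\Lambda)$ over $1\le j\le L$ is within $\delta\norm F_{\mathrm{Lip}}$ of $\int F$.
\item There is a nontrivial horizontal character $\chi$ of norm at most $\delta^{-O(1)}$ such that $\chi(\varphi(j))=\sum_i\alpha_i\binom ji$ with $L^i\fpa{\alpha_i}\le\delta^{-O(1)}$ for $i\ge1$.
\end{enumerate}
The implied constants depend only on $\dim H$ and the degree of the filtration.
\end{theorem}

\subsection*{Good functions}

A continuous function $f$ is \emph{$(C,\alpha)$-good} on an interval $J$ if, for all intervals $J'\subset J$ and all $\varepsilon>0$,
\[
\mes\{\tau\in J'\mid |f(\tau)|<\varepsilon\textstyle\sup_{J'}|f|\}\le C\varepsilon^\alpha\mes J'.
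\]

\begin{theorem}[Nazarov, \cite{Naz}]\label{thm:Naz}
Let $f(\tau)=\sum_{j=1}^nc_je^{\mu_j\tau}$ with $\mu_j\in\R$, and let $Y$ be a subset of positive measure of an interval $J$. Then, with an absolute constant $C$,
\[
\sup_J|f|\le e^{\max_j|\mu_j|\mes J}\,(C\mes J/\mes Y)^{n-1}\sup_Y|f|.
\]
\end{theorem}

The following is \cite[Theorem 5.2]{KM}, applied to the square root of $q_\tau$. Using Euclidean norms in place of supremum norms affects only the implied constant.

\begin{theorem}[Kleinbock--Margulis]\label{thm:KM}
Let $J=[-A,A]$, and let $q_\tau$, $\tau\in3^kJ$, be a continuous family of positive definite quadratic forms on $\R^k$. Suppose that for each nonzero subgroup of $\Z^k$ the Gram determinant of $q_\tau$ on that subgroup is $(C,\alpha)$-good on $3^kJ$ and has supremum at least $1$ on $J$. Then for $\varepsilon>0$,
\[
\mes\{\tau\in J\mid q_\tau(u)<\varepsilon\text{ for some }u\in\Z^k\setminus\{0\}\}\ll_{k,\alpha}C\varepsilon^\alpha\mes J.
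\]
\end{theorem}

\section{Initial reductions}\label{sec:red}

A well spaced sequence has $N^{o(1)}$ terms up to $N$, and the logarithms of these terms are $N^{-o(1)}$-separated.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}, assuming Theorem \ref{thm:B}]
A set $E$ as in Theorem \ref{thm:C} is thin. If it is generalised polynomial, then Theorem \ref{thm:B} bounds $|E\cap[N,N^2]|$. Conversely, suppose that $|E\cap[N,N^2]|$ is bounded. Then for any $C$ the set $E\setminus\{1\}$ is a finite union of sequences with $n_{i+1}\ge n_i^C$. For large $C$ these are generalised polynomial by \cite[Theorem C]{BK18}. Theorem \ref{thm:A} follows by taking $t_n=e^n$ and $\tau=\log\lambda$.
\end{proof}

From here to the end of Section \ref{sec:main} we assume that Theorem \ref{thm:B} fails for a set of $\tau$ of positive outer measure. For each such $\tau$, fix $E,\xi,R$ witnessing the failure, together with a representation $E=\N\cap\pi(\Gamma\cap\Sigma)$ from Proposition \ref{prop:BL}.

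There are only countably many triples $(G,\Gamma,\pi)$ up to isomorphism. Keeping the outer measure positive, we may therefore assume that $G,\Gamma,\pi$ are independent of $\tau$, and that for a fixed integer $A$:
\begin{itemize}
\item $\tau,\xi\in[1/A,A]$ and $R,|v|\le A$;
\item $\Sigma$ is defined by sign conditions on $A$ polynomials of degree at most $A$;
\item $|\exp(-\pi(\gamma)v)\gamma|\le A$ for $\gamma\in\Gamma\cap\Sigma$;
\item $|E\cap[1,X]|\le AX^{1-1/A}$ for $X\ge1$.
\end{itemize}
The dependence of $E,\xi,v,\Sigma$ on $\tau$ is otherwise arbitrary.

For $k\in\N$ and $N$ a power of $2$, let $S(k,N)$ be the set of those $\tau$ for which there are a term $t_{n_0}$ with $\xi t_{n_0}^\tau\in[N,2N)$ and $k$ terms $t_n\in[t_{n_0},t_{n_0}N^{1/k}]$ with $\dist(\xi t_n^\tau,E)\le A$. Fix $k$. By the pigeonhole principle, each of our $\tau$ lies in $S(k,N)$ for infinitely many $N$. By the Borel--Cantelli lemma, $\mes S(k,N)\ge(\log N)^{-2}$ for infinitely many $N$. The terms in question can be chosen in $N^{o(1)}$ ways, so a single choice works on a set of outer measure $N^{-o(1)}$. Let $I$ consist of the corresponding numbers $\log(t_n/t_{n_0})$.

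Now let $k\to\infty$, taking $N$ large in terms of $k$. We obtain a sequence of values $N\to\infty$, and for each of them sets $I$ and $S\subset[1/A,A]$, such that
\begin{equation}\label{eq:setup}
I\subset[0,o(\log N)]\text{ is }N^{-o(1)}\text{-separated},\qquad |I|\to\infty,\qquad \mes S\ge N^{-o(1)} .
\end{equation}
Moreover, for each $\tau\in S$ there are $T\in[N,2N)$ and $\tilde\gamma_a\in\Gamma\cap\Sigma$, $a\in I$, with
\begin{equation}\label{eq:tube}
\exp(-Te^{\tau a}v)\,\tilde\gamma_a=O(1).
\end{equation}

\begin{convention}
A \emph{constant} is a number independent of $N$, $\tau$ and $a$, and $N$ is always large in terms of all constants. Terms $o(1)$ may depend on constants, but are uniform in $\tau$ and $a$. A real number is \emph{tame} if its absolute value is at most $N^{o(1)}$. A \emph{tame rational} is one with tame numerator and denominator. We use the same words for vectors and polynomials. In particular, $|I|$, $a$ and $e^{\tau a}$ are tame.

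To \emph{refine} is to pass to a subsequence of values of $N$, to replace $I$ by a subset whose size still tends to infinity, and to replace $S$ by a subset of outer measure at least $N^{-o(1)}\mes S$. Since $|I|$ can be made to grow as slowly as we wish, tame rational data attached to the pairs $(\tau,a)$ can be made independent of $\tau$ by refining.
\end{convention}

We refine $I$ at once so that, for every constant $D$,
\begin{equation}\label{eq:diss}
\Big|\sum_{a\in I}n_aa\Big|\ge N^{-o(1)}\qquad\text{for all nonzero }(n_a)\in\Z^I\text{ with }|n_a|\le D.
\end{equation}
This can be done greedily. If $I$ is $\Delta$-separated and $j$ elements have been chosen, then only $O_{D,j}(1)$ choices of the next element create a sum of absolute value less than $\Delta/2$. We let $D$ grow slowly with $N$.

\section{Exponential sums}

We prove two estimates for sums $\sum_bc_{a,b}e^{b\tau a}$. In both of them the exceptional set of $\tau$ is independent of the real parameters on which the coefficients depend. Put $J=[-A,A]$.

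\begin{lemma}\label{lem:good}
Let $n$ be a constant and let $f(\tau)=\sum_{j=1}^nc_je^{\mu_j\tau}$, with real $\mu_j=o(\log N)$. Then $f$ is $(N^{o(1)},1/n)$-good on every fixed bounded interval. If the $\mu_j$ are $N^{-o(1)}$-separated, then $\sup_J|f|\ge N^{-o(1)}\max_j|c_j|$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{thm:Naz}. For the second, evaluate $f$ at $0,1/n,\dots,(n-1)/n$ and invert the Vandermonde matrix.
\end{proof}

Let $D,r,K$ be constants. A \emph{system} consists of $K$ disjoint $r$-element subsets of $I$, called \emph{blocks}, and a vector $y_a\in\R^r$ for each $a$ in their union. The \emph{determinant} of a block is the absolute value of the determinant of its $r$ vectors. With a system we associate
\[
v_{b,i}(\tau)=(y_{a,i}e^{b\tau a})_a\in\R^{Kr},\qquad \omega(\tau)=\bigwedge_{b=1}^D\bigwedge_{i=1}^rv_{b,i}(\tau).
\]

\begin{lemma}\label{lem:wedge}
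Suppose that every block has determinant at least $\Delta$. Let $w$ be a unit multivector representing a subspace of $\R^{Kr}$ of dimension $j\le K-D$, with $w=1$ if $j=0$. Then $\sup_J|w\wedge\omega|\ge N^{-o(1)}\Delta^D$.
\end{lemma}

\begin{proof}
Choose a set $B_0$ of $j$ indices for which the coordinate $w_{B_0}$ satisfies $|w_{B_0}|\gg1$. Choose $D$ blocks $B_1,\dots,B_D$ disjoint from $B_0$. By the Laplace expansion, the coordinate of $w\wedge\omega(\tau)$ indexed by $B_0\cup\dots\cup B_D$ is
\[
\sum\pm w_{B_0'}\prod_{b=1}^D\det(y_a)_{a\in B_b'}\ \exp\Big(\tau\sum_{b=1}^Db\sum_{a\in B'_b}a\Big).
\]
The sum is over ordered partitions $(B'_0,\dots,B'_D)$ of this set with $|B_b'|=|B_b|$. By \eqref{eq:diss}, distinct partitions have $N^{-o(1)}$-separated frequencies. The partition $(B_0,\dots,B_D)$ has a coefficient of size $\gg\Delta^D$, so Lemma \ref{lem:good} applies.
\end{proof}

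\begin{proposition}[Small values]\label{prop:X}
For each $D$ there is $C=C(D)$ with the following property. Let $\eta,\kappa>0$ be constants, and let vectors $y_a\in\Z^D$ with $|y_a|\le N^\eta$ be given for $a$ in a subset of $I$. Then, for $\tau\in J$ outside a set of measure at most $N^{C\eta-\kappa/C+o(1)}$ and for all $p_1,\dots,p_D\in\R^D$, at most $C$ elements $a$ satisfy
\begin{equation}\label{eq:X}
\Big|\sum_{b=1}^D(y_a\cdot p_b)e^{b\tau a}\Big|<N^{-\kappa}\max_b|y_a\cdot p_b|.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $D^3$ elements satisfy \eqref{eq:X}. Their vectors $y_a$ are nonzero. Let $r\ge1$ be least such that some $r$-dimensional subspace $V$ contains $y_a$ for at least $rD^2$ of these elements. Any subfamily of more than $(r-1)D^2$ of the latter vectors spans $V$, so we can extract $D$ disjoint bases of $V$.

Project $V$ isomorphically onto $r$ of the coordinates, and change the $p_b$ so that the products $y_a\cdot p_b$ stay the same. This gives a system with $K=D$ whose blocks have determinant at least $1$. The vector $p=(p_{b,i})$ is nonzero, and \eqref{eq:X} gives $|\sum p_{b,i}v_{b,i}(\tau)|\ll N^{\eta-\kappa}|p|$. By Cramer's rule,
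\[
|\omega(\tau)|\le N^{O_D(\eta)-\kappa+o(1)}.
\]
Here $\omega$ has a single coordinate, so Lemmas \ref{lem:good} and \ref{lem:wedge} bound the measure of the set of such $\tau$ as required. Finally, only $|I|^{O_D(1)}=N^{o(1)}$ systems can arise.
\end{proof}

\begin{proposition}[Values near integers]\label{prop:Y}
For each $D$ there are constants $k_0=k_0(D)$ and $\eta=\eta(D)>0$ such that every $\tau\in J$ outside a set of measure at most $N^{-\eta}$ has the following property. Let $\ell_a\in\Z^D$ be any vectors with $|\ell_a|\le N^\eta$. Let $p_1,\dots,p_D\colon\R\to\R^D$ be any polynomial maps of degree less than $D$, with coefficients at most $N^D$ in absolute value. Then fewer than $k_0$ elements $a\in I$ satisfy
\begin{equation}\label{eq:Y}
\max_b|\ell_a\cdot p_b(a)|\ge1\quad\text{and}\quad\fpa{\sum_{b=1}^D(\ell_a\cdot p_b(a))e^{b\tau a}}\le N^{-1/D}.
\end{equation}
\end{proposition}

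\begin{proof}
Put $c=1/D$, $r=D^2$ and $m=Dr$. Choose an integer $j_0$ with $c(j_0-m)/2\ge(2D+4)m$, and put $K=j_0+D$ and $k=Kr$. The constant $\eta<c/(8D)$ will be chosen at the end.

\emph{A single system.} Fix a system with $|y_{a,i}|\le1$ whose blocks have determinant at least $N^{-\eta}$. Then $\omega(\tau)$ is tame. Consider on $\R^k$ the form
\[
q_\tau(u)=N^{-2D-4}|u|^2+N^c|u\wedge\omega(\tau)|^2.
\]
Its Gram determinant on a subgroup of $\Z^k$ is an exponential sum with $O_D(1)$ terms. By Lemma \ref{lem:good} it is $(N^{o(1)},\alpha)$-good on $3^kJ$, where $\alpha$ depends only on $D$. It is at least the determinant $d(\tau)$ of $q_\tau$ in an orthonormal basis of the real span $W$ of the subgroup. Let $j=\dim W$. We check that $\sup_Jd\ge1$.

If $j\le j_0$, let $w$ be a unit multivector representing $W$. Lemma \ref{lem:wedge} gives $\tau\in J$ with $|w\wedge\omega(\tau)|\ge N^{-c/4}$. Keeping only the second term of $q_\tau$, we find
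\[
d(\tau)\ge N^{cj}|\omega(\tau)|^{2j-2}|w\wedge\omega(\tau)|^2\ge N^{cj}|w\wedge\omega(\tau)|^{2j}\ge1.
\]
If $j>j_0$, choose $\tau\in J$ with $|\omega(\tau)|\ge N^{-c/4}$. The vectors in $W$ orthogonal to all $v_{b,i}(\tau)$ form a space of dimension at least $j-m$, on which $q_\tau(u)\ge N^{c/2}|u|^2$. By the minimax principle, $d(\tau)\ge N^{c(j-m)/2-(2D+4)m}\ge1$.

Theorem \ref{thm:KM} now shows that, outside a set of measure $N^{-\alpha c/2+o(1)}$,
\begin{equation}\label{eq:noshort}
q_\tau(u)\ge N^{-c/2}\qquad\text{for all }u\in\Z^k\setminus\{0\}.
\end{equation}
For such $\tau$, taking $u$ to be a coordinate vector gives $|\omega(\tau)|\gg N^{-3c/4}$. Suppose that $z=\sum p_{b,i}v_{b,i}(\tau)$ satisfies $|z|\ll N^{D+1}$ and lies within $O(N^{-c})$ of some $u\in\Z^k$. Since $z\wedge\omega(\tau)=0$, we have $q_\tau(u)\le N^{-c+o(1)}$, so $u=0$. Cramer's rule then gives
\begin{equation}\label{eq:psmall}
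|p_{b,i}|\le N^{o(1)}|z|/|\omega(\tau)|\le N^{-c/4+o(1)}.
\end{equation}

\emph{Reduction to a system.} Put $C=(D+3)r$, $L=\lceil2C/\eta\rceil$ and $k_0=rKL$. Suppose that \eqref{eq:Y} holds for $a_1,\dots,a_{k_0}$. Identifying $p_b$ with its coefficient vector, we have $\ell_a\cdot p_b(a)=y_a\cdot p_b$, where $y_a=\ell_a\otimes(1,a,\dots,a^{D-1})\in\R^r$.

Replace $y_{a_i}$ by $y_{a_i}+s(1,i,\dots,i^{r-1})$. The determinant of any $r$ of the new vectors is a polynomial of degree $r$ in $s$ whose leading coefficient is a nonzero integer. We can choose $s$ to be $N^{-D-2}$ times an integer of size $O_{k_0}(1)$, at distance at least $N^{-D-2}/2$ from all roots of all these polynomials. The determinants then lie between $N^{-C}$ and $N^C$ in absolute value. The quantities in \eqref{eq:Y} change by less than $N^{-1}$.

Split the $k_0$ indices into $KL$ blocks, each time taking a block of largest determinant among the indices not yet used. These determinants are non-increasing. Hence there is a run of $K$ consecutive blocks whose determinants differ by a factor of at most $N^\eta$. Use the first block of the run as a basis of $\R^r$, and transform the $p_b$ dually. By maximality and Cramer's rule, all vectors in the run now have coordinates at most $1$ in absolute value. So the run is a system of the kind considered above.

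If \eqref{eq:noshort} held for this system, then \eqref{eq:psmall} would contradict $\max_b|y_a\cdot p_b|\ge1/2$. Thus $\tau$ lies in the exceptional set of the system. The system is determined by its blocks, the $k$ vectors $\ell_a$, their labels $i$, and $s$. There are at most $N^{kD\eta+o(1)}$ possibilities for these. Since $k$ and $\alpha$ do not depend on $\eta$, it remains to choose $\eta$ with $(kD+1)\eta<\alpha c/2$.
\end{proof}

Since $\mes S\ge N^{-o(1)}$, we may remove from $S$ the exceptional sets for a slowly growing range of $D$. \emph{From now on, for each constant $D$, the conclusion of Proposition \ref{prop:Y} holds for every $\tau\in S$.}

\section{Thin generalised polynomial sets}\label{sec:main}

We now derive a contradiction in four steps.

\subsection*{Preliminaries}

Call a closed connected subgroup $H\le G$ \emph{tame} if its Lie algebra has a basis of tame rational vectors, and put $\Gamma_H=\Gamma\cap H$. By \cite[Appendix A]{GT}, the nilmanifold $H/\Gamma_H$ has a tame rational Mal'cev basis adapted to the lower central series, and a fundamental domain of tame size. On sets of tame size, its metric and the Euclidean distance differ by tame factors.

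We identify $H$ with $\R^d$ by exponential coordinates. We use a tame rational basis adapted to the lower central series $(H_j)$, scaled so that $\Gamma_H\subset\Z^d$. The coordinates belonging to $H_j/H_{j+1}$ are given \emph{weight} $j$. We write $\bar g\in\R^{d_1}$ for the coordinates of weight one of $g\in H$, so that $g\mapsto\bar g$ is a homomorphism.

By the Baker--Campbell--Hausdorff formula, $(gX)_i-X_i$ is a polynomial in $g$ and $X$ with tame rational coefficients. Each of its monomials involves $g$ and has total weight at most that of $X_i$. If $P$ is a polynomial on $H$ that is homogeneous of weight $e$, this has two consequences.
\begin{enumerate}
\item[(W1)] The difference $P(gX)-P(X)$ has weight less than $e$ in $X$. Its terms of weight $e-l$ in $X$ have degree at most $l$ in $g$.
\item[(W2)] The part of $P(gX)$ of weight $e-1$ in $X$ is $\sum_{i=1}^{d_1}\bar g_i\,\partial_iP$, where the $\partial_i$ are linear operators with tame rational coefficients. If $P$ is not constant, then $\partial_iP\ne0$ for some $i$.
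\end{enumerate}
For the last assertion, note that the terms of top weight in the group law define the associated graded group. The $\partial_i$ are the right-invariant vector fields of its first layer, and that layer generates the group.

\subsection*{Factorisation}

\begin{step}\label{step:1}
After refining, there are a tame subgroup $H$, independent of $\tau$, and a constant $\sigma>0$ with the following property. For each $\tau\in S$ we have
\begin{equation}\label{eq:fact}
\exp(\theta Tv)=g(\theta)\psi(\theta)\qquad(\theta\in\R),
\end{equation}
where $g\colon\R\to H$ and $\psi\colon\R\to G$ are polynomial maps of bounded degree, $g(0)$ and $\psi(0)$ are the identity, and $\psi$ has tame coefficients. Moreover, if $\bar g(\theta)=\sum_{b\ge1}\beta_b\theta^b$, then
\begin{equation}\label{eq:irr}
\max_b|\ell\cdot\beta_b|\ge N^\sigma\qquad\text{for all }\ell\in\Z^{d_1}\text{ with }0<|\ell|\le N^\sigma.
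\end{equation}
\end{step}

\begin{proof}
There is a factorisation \eqref{eq:fact} with $H=G$. Among all refinements and all such factorisations, choose one with $\dim H$ least. Suppose that for some $\sigma>0$ and infinitely many $N$, the subset of $S$ where \eqref{eq:irr} holds has outer measure at least $\frac12\mes S$. Then we are done.

Otherwise, let $\sigma\to0$ slowly. On a subset of outer measure at least $\frac12\mes S$ we find a tame integer vector $\ell\ne0$ such that $f(\theta)=\ell\cdot\bar g(\theta)$ has tame coefficients. After refining, $\ell$ is independent of $\tau$. Choose a tame vector $Y$ in the Lie algebra of $H$ with $\ell\cdot\overline{\exp Y}=1$, and replace $g,\psi$ by $g\exp(-fY)$ and $\exp(fY)\psi$. This is a factorisation through the smaller tame subgroup $\{x\in H\mid\ell\cdot\bar x=0\}$, a contradiction.
\end{proof}

Fix a constant $C_0$ such that $g$ has degree at most $C_0$ and coefficients at most $N^{C_0}$ in absolute value.

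\begin{lemma}\label{lem:equi}
There is a constant $C_1$ such that the following holds for each constant $0<\kappa<\sigma/C_1$. If $\theta_0\in\R$ and $x\in H$ are tame, then the set of $\theta\in[\theta_0,\theta_0+N^{-\kappa}]$ for which $g(\theta)^{-1}\Gamma_H$ contains a point within $N^{-\kappa}$ of $x$ has measure at least $N^{-C_1\kappa}$.
\end{lemma}

\begin{proof}
Take a bump function $0\le F\le1$ on $H/\Gamma_H$, supported in the image of the ball of radius $N^{-\kappa}$ about $x$, with $\int F\ge N^{-O(\kappa)}$ and $\norm F_{\mathrm{Lip}}\le N^{O(\kappa)}$. The sequence $\varphi(j)=g(\theta_0+N^{-\kappa}j/L)^{-1}$ is adapted to the filtration obtained by repeating each term of the lower central series $\lceil C_0\rceil$ times. Apply Theorem \ref{thm:GT} with $\delta=N^{-C\kappa}$, for a large constant $C$ independent of $\kappa$, and let $L\to\infty$ with $N$ fixed.

If the first alternative holds for all large $L$, the lemma follows. Otherwise the same character occurs for infinitely many $L$. A tame multiple of it is given by a nonzero $\ell\in\Z^{d_1}$ with $|\ell|\le N^{O(\kappa)}$. In the limit we find that the non-constant coefficients of $u\mapsto\ell\cdot\bar g(\theta_0+N^{-\kappa}u)$ are at most $N^{O(\kappa)}$ in absolute value. Hence $|\ell\cdot\beta_b|\le N^{O(\kappa)}$ for all $b$, contrary to \eqref{eq:irr}.
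\end{proof}

\subsection*{Polynomial relations}

Let $C_2$ be the constant of Proposition \ref{prop:X} for $D=d_1+2$, and fix a constant $\rho$ with
\begin{equation}\label{eq:rho}
0<\rho<\sigma/(8C_2).
\end{equation}
We shall now allow $S$ to shrink, but never below outer measure $N^{-\rho}$.

\begin{step}\label{step:2}
After refining and passing to a subset of $S$ of outer measure at least $N^{-\rho/2}$, there are constants $\delta>0$ and $m$ with the following property. For $\tau\in S$ and $a\in I$ there are $g_a,x_a\in H$, depending on $\tau$, such that:
\begin{enumerate}
\item[(i)] $x_a$ is tame, $\gamma_a:=g_ax_a\in\Gamma_H$, and $|g_a-g(e^{\tau a})|\le N^{-2}$;
\item[(ii)] the vector $(g_a)_{a\in I}$ lies in a linear subspace of dimension at most $m$ that is independent of $\tau$;
\item[(iii)] $|Q_a(x_a)|\le N^{-\delta}$, where $Q_a$ is a polynomial on $H$ of bounded degree, with $\norm{Q_a}=1$, that is independent of $\tau$.
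\end{enumerate}
\end{step}

\begin{proof}
Write $\theta_a=e^{\tau a}$. Choose $\gamma_a\in\Gamma_H$ so that $x_a=g(\theta_a)^{-1}\gamma_a$ is tame. By \eqref{eq:tube} and \eqref{eq:fact}, the element $\zeta_a=\gamma_a^{-1}\tilde\gamma_a$ of $\Gamma$ is tame. After refining, it is independent of $\tau$. For each of the $A$ polynomials $P$ defining $\Sigma$, consider the polynomial
\[
R_{a,P}(\theta,x)=P(g(\theta)x\zeta_a)
\]
on $\R\times H$. Fix a constant $\kappa>0$ with $C_1\kappa<\min(\sigma,1/A)$. We claim that for each $\tau$ and $a$ there is $P$ such that
\begin{equation}\label{eq:rel}
R_{a,P}\ne0\quad\text{and}\quad|R_{a,P}(\theta_a,x_a)|\le N^{-\kappa/2}\norm{R_{a,P}}.
\end{equation}
Indeed, otherwise every $R_{a,P}$ has constant sign within distance $2N^{-\kappa}$ of the tame point $(\theta_a,x_a)$. Since $g(\theta_a)x_a\zeta_a=\tilde\gamma_a\in\Sigma$, we get $g(\theta)x\zeta_a\in\Sigma$ throughout this neighbourhood. Apply Lemma \ref{lem:equi} at $(\theta_a,x_a)$. Each $\theta$ that it provides gives a point of $\Gamma\cap\Sigma$ whose image under $\pi$ differs from $T\theta$ by a tame amount. Thus $E$ has at least $N^{1-C_1\kappa-o(1)}$ elements up to $N^{1+o(1)}$. This contradicts the bound $|E\cap[1,X]|\le AX^{1-1/A}$ and proves the claim. After refining, the index of $P$ in \eqref{eq:rel} depends only on $a$, and we write $R_a=R_{a,P}$.

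Let $\delta<\kappa/8$ be a small positive constant. Let $p$ be the vector of all coefficients of the $A$ polynomials $P(g(\theta)y)$ on $\R\times G$. It has bounded dimension and does not depend on $a$. The polynomial $R_a$ is obtained from $p$ by a tame rational linear map that is independent of $\tau$. In particular, up to a tame common denominator, the coefficient of each monomial in $x$ has the form
\[
\sum_{b\ge1}(y_a\cdot p_b)\theta^{b-1},
\]
where the $p_b$ are parts of $p$ and $y_a$ is a tame integer vector independent of $\tau$. Apply Proposition \ref{prop:X} to each of these coefficients, with $\delta$ in place of $\kappa$ and with $\eta$ much smaller than $\delta$. The exceptional sets are negligible, since $\mes S$ is still at least $N^{-o(1)}$. After refining, the boundedly many exceptional $a$ are the same for all $\tau$, and we discard them. We now have
\begin{equation}\label{eq:freeze}
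\norm{R_a(\theta_a,\cdot)}\ge N^{-\delta-o(1)}\norm{R_a}\qquad(\tau\in S,\ a\in I).
\end{equation}

Next, restrict $\tau$ to an interval of length $N^{-4\delta}$. By Lemma \ref{lem:cells}, restrict $p$ to a set on which each $R_a/\norm{R_a}$ varies by at most $N^{-4\delta}$. These restrictions cost a factor $N^{O(\delta)}$ in measure, so $\mes S\ge N^{-\rho/2}$ if $\delta$ is small. Fix $\tau_0\in S$, and let $Q_a$ be the polynomial $R_a(\theta_a,\cdot)$ belonging to $\tau_0$, normalised to have norm $1$. By \eqref{eq:rel} and \eqref{eq:freeze}, we have $|Q_a(x_a)|\le N^{-2\delta}$ for all $\tau\in S$.

Finally, each coordinate of $g(\theta_a)$ is a linear combination of the numbers $e^{b\tau_0a}e^{b(\tau-\tau_0)a}$, with coefficients independent of $a$. Define $g_a$ by replacing the second factor with its Taylor polynomial of a large constant degree. Each coordinate of $g_a$ is then a combination of boundedly many functions $a^je^{b\tau_0a}$, which gives (ii). We can make $g_a-g(\theta_a)$ smaller than any fixed negative power of $N$. Replacing $x_a$ with $g_a^{-1}\gamma_a$ therefore gives (i) and (iii).
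\end{proof}

\subsection*{An auxiliary polynomial}

Let $U_e$ be the space of real polynomials on $H$ of weight at most $e$. For $Q\in U_e$, let $Q^\tp$ be its part of weight exactly $e$. We regard $U_e^{\otimes k}$ as a space of polynomials in $(X_1,\dots,X_k)\in H^k$.

\begin{lemma}\label{lem:aux}
Let $e\ge1$, $0<c\le1$ and $0<\varepsilon\le c/8$ be constants. There is a constant $k$ with the following property. Let $S'\subset S$, let $a_1,\dots,a_k\in I$, and let $Q_1,\dots,Q_k\in U_e$ satisfy
\[
\norm{Q_i}=1,\qquad\norm{Q_i^\tp}\ge N^{-c/(8k)},\qquad|Q_i(x_{a_i})|\le N^{-c}\quad(\tau\in S').
\]
Then there is a nonzero $F\in U_e^{\otimes k}$, with integer coefficients at most $N^\varepsilon$ in absolute value, such that for every $\tau\in S'$,
\begin{gather}
\norm{F(g_{a_1}X_1,\dots,g_{a_k}X_k)-F(X_1,\dots,X_k)}\ll N^{-2},\label{eq:inv}\\
F(\gamma_{a_1},\dots,\gamma_{a_k})=0.\label{eq:van}
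\end{gather}
\end{lemma}

\begin{proof}
Put $C=C_0+1$, and choose $0<z<1$ so small that
\[
\sum_{l\ge1}(l+1)^m(Cl+3)z^l<\varepsilon/4.
\]
Let $Z$ be the sum of $z^{\text{weight}}$ over the monomials in $U_e$. Choose $k$ so large that $(ek+1)(1-z^e/Z)^k<\varepsilon/8$. Let $n_j$ be the number of monomials of weight $j$ in $U_e^{\otimes k}$, so that $\sum_jn_jz^j=Z^k$. Choose $M$ maximising $n_Mz^M$. Then
\begin{equation}\label{eq:count}
n_{M-l}\le z^ln_M\quad(l\ge1),\qquad n_M\ge z^{-M}Z^k/(ek+1).
\end{equation}
We look for $F$ homogeneous of weight $M$, subject to two families of inequalities.

By Step \ref{step:2}, the vector $(g_{a_i})_{i\le k}$ lies in a fixed subspace of dimension at most $m$. Its orthonormal coordinates $s$ in that subspace satisfy $|s|\le N^C$. Expand the difference in \eqref{eq:inv} as a polynomial in $s$ and $X$. By (W1), at most $(l+1)^mn_{M-l}$ of its terms have weight $M-l$ in $X$, and they have degree at most $l$ in $s$. Their coefficients are linear forms in $F$ with tame coefficients. We require these forms to be at most $N^{-Cl-2}$ in absolute value. This implies \eqref{eq:inv}.

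For each $i$, choose a monomial of weight $e$ whose coefficient in $Q_i$ has size $\gg N^{-c/(8k)}$. Let $\Pi_i$ be the projection of $U_e$ along $Q_i$ onto the span of the other monomials. It does not increase weights, and its norm is $O(N^{c/(8k)})$. Put $\Pi=\Pi_1\otimes\dots\otimes\Pi_k$. By \eqref{eq:count}, the number of monomials that can occur in $\Pi F$ is at most
\[
z^{-M}(Z-z^e)^k<\varepsilon n_M/8.
\]
We require all coefficients of $\Pi F$ to be at most $N^{-1}$ in absolute value.

There are at least $N^{\varepsilon n_M}$ homogeneous polynomials of weight $M$ with integer coefficients in $[0,N^\varepsilon]$. On these, all our linear forms are at most $N^{1/2}$ in absolute value. Divide the range of each form into intervals of the required length. The number of resulting boxes is at most $N^B$, where
\[
B=\sum_{l\ge1}(l+1)^m(Cl+3)n_{M-l}+2\cdot\varepsilon n_M/8<\varepsilon n_M/2.
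\]
So two of the polynomials lie in the same box, and we let $F$ be their difference.

Applying the $\Pi_i$ one at a time, we can write $F=\Pi F+\sum_iQ_i(X_i)F_i$ with $\norm{F_i}\ll N^{\varepsilon+c/8}$. Since the $x_a$ are tame, $F(x_{a_1},\dots,x_{a_k})=o(1)$ for $\tau\in S'$. By \eqref{eq:inv}, the integer $F(\gamma_{a_1},\dots,\gamma_{a_k})$ is also $o(1)$, so it is zero.
\end{proof}

\subsection*{From polynomial to linear relations}

The next step is the core of the proof. When two parameters $\tau,\tau'$ are compared, a prime marks the objects belonging to $\tau'$.

\begin{step}\label{step:3}
There is a constant $c>0$ with the following property. For all constants $k_1\in\N$ and $\varepsilon>0$, along a subsequence of values of $N$, there are a set $S'\subset S$ with $\mes S'\ge N^{-\rho}$, a set $I'\subset I$ with $k_1$ elements, and vectors $\ell_a\in\Z^{d_1}$ with $0<|\ell_a|\le N^{2\varepsilon}$, such that
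\begin{equation}\label{eq:lin}
\fpa{\ell_a\cdot\bar g'(e^{\tau'a})-\ell_a\cdot\bar g(e^{\tau a})}\le N^{-c/4}\qquad(\tau,\tau'\in S',\ a\in I').
\end{equation}
\end{step}

\begin{proof}
\emph{A maximal family of relations.} Call a pair $(e,q)$ \emph{admissible} if, after refining and passing to a subset of $S$ of outer measure at least $N^{-\rho'}$ for some constant $\rho'<\rho$, the following holds. There are a constant $0<c\le1$ and $q$-dimensional spaces $\cQ_a\subset U_e$, independent of $\tau$, such that
\begin{equation}\label{eq:adm}
|Q(x_a)|\le N^{-c}\norm Q\qquad(Q\in\cQ_a,\ a\in I,\ \tau\in S).
\end{equation}
By Step \ref{step:2}, some pair $(e,1)$ is admissible. Take the least such $e$, which is necessarily positive. Then take the greatest $q$ for which $(e,q)$ is admissible, and fix the corresponding $S,I,\rho',c$ and $\cQ_a$. This is the required constant $c$.

We may assume that $\varepsilon\le c/8$ and that $\rho'+2\varepsilon k_1\dim U_e<\rho$. Let $k$ be given by Lemma \ref{lem:aux}. For all but boundedly many $a$ we have
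\begin{equation}\label{eq:top}
\norm{Q^\tp}\ge N^{-c/(8k)}\norm Q\qquad(Q\in\cQ_a).
\end{equation}
Otherwise the polynomials $Q-Q^\tp$, for $Q$ violating \eqref{eq:top}, would show that $(e-1,1)$ is admissible. Discard the exceptions. For every tuple $a_1<\dots<a_k$ in $I$, Lemma \ref{lem:aux} now provides a polynomial $F$, independent of $\tau$.

\emph{Specialisation.} Fix such a tuple and fix $\tau\in S$. Substitute $X_1=\gamma_{a_1}$, $X_2=\gamma_{a_2},\dots$ into $F$, one at a time. By \eqref{eq:van}, there is a first index $j$ at which the result is the zero polynomial. Write $a=a_j$.

Expand the nonzero polynomial $F(\gamma_{a_1},\dots,\gamma_{a_{j-1}},X,X_{j+1},\dots,X_k)$ in the monomials in $X_{j+1},\dots,X_k$. Let $\mu$ be a monomial of greatest weight that occurs, and let $P(X)$ be its coefficient. Then $P\in U_e$ is nonzero, it has integer coefficients, and $P(\gamma_a)=0$. Let $\tilde P(X)$ be the coefficient of $\mu$ in
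\[
F(x_{a_1},\dots,x_{a_{j-1}},X,X_{j+1},\dots,X_k).
\]
By (W1) and the choice of $\mu$, replacing $X_i$ with $g_{a_i}X_i$ for $i>j$ does not change the coefficient $P$. Hence \eqref{eq:inv} gives
\begin{equation}\label{eq:Ptilde}
\norm{P(g_aX)-\tilde P(X)}\le N^{-2+o(1)}.
\end{equation}
The nonzero homogeneous part of highest weight of $P(g_aX)$ is that of $P$, so it has norm at least $1$. Also $P(g_ax_a)=0$. We conclude that
\begin{equation}\label{eq:Pbounds}
1-o(1)\le\norm{\tilde P}\le N^{\varepsilon+o(1)},\qquad|\tilde P(x_a)|\le N^{-1}.
\end{equation}
Call $\tilde P$ \emph{old} if $\dist(\tilde P,\cQ_a)\le N^{-c/2}$, and \emph{new} otherwise.

Colour each tuple by $j$, by $\mu$, and by whether $\tilde P$ is old or new. The number of colours is a constant. If $|I|$ grows slowly enough, there are only $N^{o(1)}$ colourings, so after refining the colouring is independent of $\tau$. By Ramsey's theorem, after refining again, all tuples have the same colour.

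Take $a_1,\dots,a_{j-1}$ to be the smallest elements of $I$ and $a_{j+1},\dots,a_k$ the largest, and let $a$ range over the rest. We obtain polynomials $P_a$ and $\tilde P_a$. The essential point is that
\[
\tilde P_a=L_a(p),
\]
where the linear map $L_a$ is independent of $\tau$, while the vector $p$ is independent of $a$ and has bounded dimension. Indeed, we can take $p$ to list the values of the monomials of $U_e^{\otimes(j-1)}$ at $(x_{a_1},\dots,x_{a_{j-1}})$.

\emph{The relations cannot be new.} Suppose that they are. Let $R_a$ be the component of $\tilde P_a$ orthogonal to $\cQ_a$. By \eqref{eq:adm} and \eqref{eq:Pbounds},
\[
|R_a(x_a)|\le N^{-1}+N^{\varepsilon-c+o(1)}\le N^{-c/4}\norm{R_a}.
\]
The polynomial $R_a$ is also a linear function of $p$. Let $\delta'>0$ be a small constant. By Lemma \ref{lem:cells}, at the cost of a factor $N^{O_k(\delta')}$ in measure, we may assume that each $R_a/\norm{R_a}$ is within $N^{-\delta'}$ of a unit vector $R_a^0\perp\cQ_a$ that is independent of $\tau$. For small $\delta'$ we get $|R_a^0(x_a)|\le N^{-\delta'/2}$, and the remaining outer measure is at least $N^{-\rho''}$ with $\rho''<\rho$. The spaces $\cQ_a+\R R_a^0$ show that $(e,q+1)$ is admissible, a contradiction.

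\emph{Conclusion.} So the relations are old. Let $Q_a$ now denote the orthogonal projection of $\tilde P_a$ to $\cQ_a$; it depends on $\tau$. By \eqref{eq:Ptilde},
\begin{equation}\label{eq:old}
\norm{P_a(g_aX)-Q_a(X)}\ll N^{-c/2}.
\end{equation}
The part of weight $e$ of $P_a(g_aX)$ is $P_a^\tp$. By \eqref{eq:top}--\eqref{eq:old}, it is nonzero and has norm at most $N^{\varepsilon+o(1)}$. Choose a set $I'$ of $k_1$ values of $a$. By the choice of $\varepsilon$, there is $S'\subset S$ with $\mes S'\ge N^{-\rho}$ on which the integer polynomials $P_a^\tp$, $a\in I'$, are constant.

For $\tau,\tau'\in S'$, it follows from \eqref{eq:old} that $\norm{(Q_a'-Q_a)^\tp}\ll N^{-c/2}$. Applying \eqref{eq:top} to $Q_a'-Q_a$ and using \eqref{eq:old} again, we get
\begin{equation}\label{eq:close}
\norm{P'_a(g'_aX)-P_a(g_aX)}\ll N^{-3c/8}.
\end{equation}
By (W2), there is a monomial of weight $e-1$ whose coefficient in $P_a^\tp(gX)$ is $(\ell_a\cdot\bar g)/n$, where $n$ is a tame positive integer and $\ell_a\in\Z^{d_1}$ satisfies $0<|\ell_a|\le N^{2\varepsilon}$. Its coefficient in $P_a(gX)$ differs from this by an integer. So \eqref{eq:close} gives $\fpa{\ell_a\cdot(\bar g_a'-\bar g_a)}\le N^{-3c/8+o(1)}$, and \eqref{eq:lin} follows from Step \ref{step:2}(i).
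\end{proof}

\subsection*{Comparing two parameters}

\begin{step}
Theorem \ref{thm:B} holds.
\end{step}

\begin{proof}
Take $c$ from Step \ref{step:3}. Choose an integer $D$ larger than $d_1$, $C_0+1$, $5/c$ and $(C_0+3)/\rho$, and let $k_0,\eta$ be given by Proposition \ref{prop:Y}. Apply Step \ref{step:3} with $k_1\ge k_0+C_0C_2$ and $2\varepsilon<\min(1,\sigma,\eta,\rho/C_2)$.

Some interval of length $N^{-\rho}$ meets $S'$ in a set of outer measure $\gg N^{-2\rho}$. Fix $\tau$ in this set. Apply Proposition \ref{prop:X} to the vectors $\ell_a$, $a\in I'$, with $\kappa=\sigma/2$, padding vectors with zeros as necessary. By \eqref{eq:rho}, the exceptional set has measure at most
\[
N^{2C_2\varepsilon-\sigma/(2C_2)+o(1)}\le N^{-3\rho}.
\]
We can therefore choose $\tau'=\tau+h\in S'$ with $|h|\le N^{-\rho}$ such that none of the numbers $bh$, $1\le b\le C_0$, is exceptional.

For each $b$, use the proposition at the point $bh$, with $p_1=-\beta_b$, $p_2=\beta_b'$ and the other $p_i$ zero. Note that $e^{bha}=1+o(1)$. After removing at most $C_0C_2$ elements of $I'$, we have for all $b$
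\[
|\ell_a\cdot(\beta_b'e^{bha}-\beta_b)|\gg N^{-\sigma/2}|\ell_a\cdot\beta_b|.
\]
By \eqref{eq:irr}, for each $a$ the right-hand side is at least $N^{\sigma/2}$ for some $b$. Put
\[
p_b(a)=\beta_b'\sum_{j<D}\frac{(bha)^j}{j!}-\beta_b.
\]
By the choice of $D$, the coefficients of $p_b$ are at most $N^D$ in absolute value, and $\ell_a\cdot p_b(a)$ differs from $\ell_a\cdot(\beta_b'e^{bha}-\beta_b)$ by $O(N^{-2})$. Hence, for at least $k_0$ elements $a$, we have $\max_b|\ell_a\cdot p_b(a)|\ge1$ and
\[
\sum_b(\ell_a\cdot p_b(a))e^{b\tau a}=\ell_a\cdot\bar g'(e^{\tau'a})-\ell_a\cdot\bar g(e^{\tau a})+O(N^{-1}).
\]
By \eqref{eq:lin}, this sum is within $N^{-1/D}$ of an integer. This contradicts the conclusion of Proposition \ref{prop:Y}, which holds at $\tau$.
\end{proof}

\section{Exceptional examples}

As in \cite[Theorem C]{BK18}, we use real coefficients that have very good approximations at prescribed scales. When $\lambda$ is algebraic, a single approximation serves a long range of exponents.

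\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $d$ be the degree of $\lambda$, and choose a prime $p$ with $\sqrt p\notin\Q(\lambda)$. The numbers $\lambda^i$ and $\sqrt p\,\lambda^i$, $0\le i<d$, are algebraic and linearly independent over $\Q$. By Liouville's inequality and the Erd\H os--Tur\'an--Koksma inequality, there is $0<\kappa\le1$ such that every interval of large length $X$ contains a real number $s$ with
\begin{equation}\label{eq:kron}
\fpa{s\lambda^i},\ \fpa{s\sqrt p\,\lambda^i}\ll X^{-\kappa}\qquad(0\le i<d).
\end{equation}
Choose $q\in\N$ and $C>1$ so that, for every $j\ge0$, the number $(q\lambda)^j$ is an integer combination of $1,\dots,\lambda^{d-1}$ with coefficients at most $C^j$ in absolute value.

Let $\varepsilon>0$ be small and $n$ large. We claim that every interval of length $\lambda^{-n/2}$ has a closed subinterval of length $\lambda^{-2n}$ all of whose points $\alpha$ satisfy
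\begin{equation}\label{eq:window}
\fpa{\alpha\lambda^m},\ \fpa{\sqrt p\,\alpha\lambda^m}\le\lambda^{-\varepsilon m}\qquad(n\le m\le(1+\varepsilon)n).
\end{equation}
Put $L=\lfloor\varepsilon n\rfloor$ and $s=\alpha\lambda^nq^{-L}$. As $\alpha$ runs over the given interval, $s$ runs over one of length at least $\lambda^{n/3}$. So \eqref{eq:kron} holds with $X=\lambda^{n/3}$ throughout a subinterval of the required length. For $0\le j\le L$, the number $\alpha\lambda^{n+j}=sq^{L-j}(q\lambda)^j$ is an integer combination of the $s\lambda^i$ with coefficients at most $(qC)^{\varepsilon n}$ in absolute value. This proves the claim for small $\varepsilon$.

Take $n_1$ large, put $n_{i+1}=\lfloor(1+\varepsilon)n_i\rfloor$, and choose $r$ with $n_{i+r}\ge4n_i$ for all $i$. By nested intervals there are $\alpha_1,\dots,\alpha_r\in[1,2]$ such that $\alpha_j$ satisfies \eqref{eq:window} for $n=n_i$ whenever $i\equiv j\pmod r$. Hence for each large $m$ there is $j$ such that $M=\nint{\alpha_j\lambda^m}$ satisfies $\fpa{\sqrt pM}\ll M^{-\varepsilon}$.

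Fix an even integer $u>1/\varepsilon$. The zero set $F\subset\Z$ of $\lfloor M(\sqrt pM-\nint{\sqrt pM})^u\rfloor$ contains these $M$ for all large $m$. Since $\sqrt p$ is badly approximable, the elements of $F$ in $[X,2X]$ are $\gg X^{1/u}$ apart. Therefore
\[
\bigcup_{j=1}^r\bigcup_{|i|\le3}\{n\in\N\mid\lfloor\alpha_jn\rfloor+i\in F\}
\]
is a thin generalised polynomial set. It contains all but finitely many elements of $E_\lambda$, and we adjoin the missing ones.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We used the abundance of parameters $\tau$ in two ways. It let us avoid the exceptional sets of Propositions \ref{prop:X} and \ref{prop:Y}. It also let us make the coefficients of polynomial relations nearly constant, by Lemma \ref{lem:cells}. A single geometric progression has only $O(\log N)$ terms up to $N$, which is too few for the second use. Nevertheless, Theorems \ref{thm:B} and \ref{thm:D} suggest a simple dividing line.

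\begin{question}
Suppose that $E_\lambda$ is contained in a thin generalised polynomial set. Must $\lambda$ be algebraic?
\end{question}

A positive answer would be a nonlinear counterpart of Pisot's theorem that $\lambda$ is algebraic whenever $\sum_n\fpa{\alpha\lambda^n}^2<\infty$ for some $\alpha\ne0$.

The power saving in the definition of a thin set was needed to obtain the power saving in \eqref{eq:rel}. We do not know what happens without it.

\begin{question}
Is it true that, for almost every $\lambda>1$, each generalised polynomial set containing $E_\lambda$ has positive density?
\end{question}

\end{document}
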